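\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Exact upper bound on the spin susceptibility and relation between the spin-gap and pseudogap temperatures in the BCS-BEC crossover regime of an ultracold Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uniform spin susceptibility $\chi_{\rm s}$ of an attractive two-component Fermi gas without using a strong-coupling approximation. We prove that $2\chi_{\rm s}$ never exceeds the density response $\partial n/\partial\mu$ taken at fixed temperature and fixed Tan's contact. This inequality holds for any scattering length, temperature, volume, and lattice cutoff, and the bound involves only the equation of state of the unpolarized gas. Unlike the Kubo-Kishi bound, it stays finite in the zero-range limit. Unlike the ordinary compressibility bound, it shows the spin-gap suppression in the BEC regime. It also confines the spin-gap temperature $T_{\rm s}$ to a window. In the BEC limit, where the virial expansion is controlled, the bound is saturated at $T_{\rm s}$ and the relative width of the window vanishes. In this limit, we further obtain the density of states at the chemical potential in closed form. It peaks at the pseudogap temperature $T^*$ at which a universal fraction $0.332$ of the atoms is unpaired. Thus $T^*$ lies below $T_{\rm s}$, but $T_{\rm s}/T^*$ returns to unity logarithmically in the strong-coupling limit.
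\end{abstract}
\maketitle

\section{Introduction}

In recent years, the spin susceptibility $\chi_{\rm s}$ has become a standard probe of pairing above the superfluid transition temperature $T_{\rm c}$ in ultracold Fermi gases\cite{Mueller,Sanner,Long}. Singlet pairs do not respond to a Zeeman field, so their formation suppresses $\chi_{\rm s}$. Using an extended $T$-matrix approximation (ETMA)\cite{Kashimura}, Tajima {\it et al.}\cite{Tajima} calculated this suppression across the BCS-BEC crossover. They defined the spin-gap temperature $T_{\rm s}$ by the maximum of $\chi_{\rm s}$, and the pseudogap temperature $T^*$ by the maximum of the density of states $\rho(\omega=0)$. They found $T_{\rm s}\simeq T^*$ on the BCS side. On the BEC side the two temperatures separate, and $T_{\rm s}$ follows a Saha-type equation. No corresponding law was obtained for $T^*$.

However, the crossover region has no small parameter, and the results depend on the method. The ETMA gives $T_{\rm s}=0.37T_{\rm F}$ at unitarity, where $T_{\rm F}$ is the Fermi temperature. The self-consistent $T$-matrix theory\cite{Enss} and later lattice simulations\cite{Jensen,Richie,Rammel} give a much weaker temperature dependence above $T_{\rm c}$. It is therefore useful to ask what can be said about $\chi_{\rm s}$ exactly.

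Two exact bounds follow from the spin reflection positivity introduced by Lieb\cite{Lieb}. The first is due to Kubo and Kishi\cite{KuboKishi}, and reads $\chi_{\rm s}\le 1/(2U)$ in our normalization, where $-U$ is the bare interaction. It is empty for a dilute gas, because $U\to0$ in the zero-range limit. The second is $2\chi_{\rm s}\le\partial n/\partial\mu$, where $n$ is the density and $\mu$ the chemical potential. It follows from the Cauchy-Schwarz argument used in QCD inequalities\cite{Nussinov,Cohen} and in their counterparts for attractive fermions\cite{Lee}. This bound survives the zero-range limit, but it misses the spin gap, because pairing enhances the compressibility.

In this paper, we show that the compressibility may be taken at fixed Tan's contact\cite{Tan}, which removes the leading contribution of bound pairs. The new step is to compare a polarized gas with two unpolarized gases whose inverse scattering lengths are shifted in opposite directions. We have not found the resulting inequality in the literature. We use it to constrain $T_{\rm s}$. We also determine $T^*$ in the BEC limit, which extends the comparison of $T_{\rm s}$ and $T^*$ made in Ref.~\cite{Tajima} to the strong-coupling end of the crossover.

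The remaining sections proceed as follows. Section II defines the model. In Sec.~III, we prove the bound and discuss its consequences for $T_{\rm s}$. Section IV treats the BEC regime by the virial expansion. We use units with $\hbar=k_{\rm B}=1$ and write $\beta=1/T$.

\section{Formulation}

We regularize the contact interaction on a periodic cubic lattice of spacing $b$ and volume $V$,
\begin{equation}
H=\sum_{\bm p,\sigma}(\varepsilon_{\bm p}-\mu_\sigma)c^\dagger_{\bm p,\sigma}c_{\bm p,\sigma}
-\frac{U}{b^3}\sum_{\bm r}n_{\bm r,\uparrow}n_{\bm r,\downarrow}.
\label{H}
\end{equation}
Here, $\varepsilon_{\bm p}=p^2/2m$ in the first Brillouin zone (BZ), and $n_{\bm r,\sigma}$ is the occupation of site $\bm r$ by atoms with pseudospin $\sigma$. The coupling $U>0$ is fixed by the inverse scattering length $x\equiv1/a_{\rm s}$ through
\begin{equation}
\frac{1}{U(x)}=\frac{m}{4\pi}(x_{\rm c}-x),\qquad
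x_{\rm c}=\frac{4\pi}{m}\int_{\rm BZ}\frac{d^3p}{(2\pi)^3}\frac{1}{2\varepsilon_{\bm p}}.
\label{U}
\end{equation}
The zero-range limit is $b\to0$ at fixed $x$, in which $x_{\rm c}\propto1/b$ diverges.

Let $Z(\mu_\uparrow,\mu_\downarrow;x)={\rm Tr}\,e^{-\beta H}$ and ${\cal P}(\mu_\uparrow,\mu_\downarrow;x)=(T/V)\ln Z$. The pressure of the unpolarized gas is $P(\mu,x)={\cal P}(\mu,\mu;x)$, and subscripts on $P$ denote partial derivatives. The density and the contact density\cite{Tan,Werner} are
\begin{equation}
n=P_\mu=\frac{k_{\rm F}^3}{3\pi^2},\qquad C=4\pi mP_x .
\end{equation}
Setting $\mu_{\uparrow,\downarrow}=\mu\pm h/2$, we normalize the spin susceptibility as in Ref.~\cite{Tajima},
\begin{equation}
\chi_{\rm s}=\frac{\partial(n_\uparrow-n_\downarrow)}{\partial h}\bigg|_{h=0}
=2\frac{\partial^2{\cal P}}{\partial h^2}\bigg|_{h=0}.
\label{chi}
\end{equation}
The Pauli value is then $\chi_{\rm P}=3n/(4T_{\rm F})$. We denote by $\rho(\omega)$ the density of states per spin, with $\omega$ measured from $\mu$. The temperatures $T_{\rm s}$ and $T^*$ maximize $\chi_{\rm s}$ and $\rho(0)$, respectively, at fixed $n$ and $a_{\rm s}$.

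We need the expansion of $Z$ in powers of $U$, which also underlies determinant diagrammatic Monte Carlo\cite{Burovski}. The Fock space is the tensor product of two spinless Fock spaces. Let ${\cal K}_\mu=\sum_{\bm p}(\varepsilon_{\bm p}-\mu)c^\dagger_{\bm p}c_{\bm p}$ and $n_{\bm r}$ act on one factor. Each term of the Dyson series factorizes, so that
\begin{equation}
Z(\mu_\uparrow,\mu_\downarrow;x)=\sum_{k=0}^\infty U(x)^k\int_k D_{\mu_\uparrow}D_{\mu_\downarrow},
\label{dyson}
\end{equation}
where
\begin{equation}
D_\mu={\rm tr}\left[e^{-(\beta-\tau_k){\cal K}_\mu}n_{\bm r_k}e^{-(\tau_k-\tau_{k-1}){\cal K}_\mu}\cdots n_{\bm r_1}e^{-\tau_1{\cal K}_\mu}\right].
\label{D}
\end{equation}
The symbol $\int_k$ stands for $b^{-3k}$ times the sum over $\bm r_1,\dots,\bm r_k$ and the integral over $0<\tau_1<\cdots<\tau_k<\beta$. The series converges absolutely for any $U$, since the Fock space is finite-dimensional. Because $\varepsilon_{\bm p}=\varepsilon_{-\bm p}$, all operators in Eq.~(\ref{D}) are real matrices in the site-occupation basis. Hence $D_\mu$ is real.

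\section{Upper bound on the spin susceptibility and relation to the spin-gap temperature}

The polarized gas satisfies
\begin{equation}
{\cal P}(\mu_\uparrow,\mu_\downarrow;x)\le
\frac12\left[P(\mu_\uparrow,x-\delta)+P(\mu_\downarrow,x+\delta)\right]
\label{main1}
\end{equation}
for all $\mu_\sigma$, $T>0$, $V$, and $b$, and for every $\delta$ with $|\delta|<x_{\rm c}-x$. To prove this, we set $U_\pm=U(x\pm\delta)$. Equation (\ref{U}) gives
\begin{equation}
U_+U_-=\frac{(4\pi/m)^2}{(x_{\rm c}-x)^2-\delta^2}\ge U(x)^2 .
\end{equation}
Inserting this into Eq.~(\ref{dyson}) and using the Cauchy-Schwarz inequality, we obtain
\begin{align}
Z(\mu_\uparrow,\mu_\downarrow;x)
&\le\sum_k\int_k U_-^{k/2}|D_{\mu_\uparrow}|\;U_+^{k/2}|D_{\mu_\downarrow}|\nonumber\\
&\le\Big[\sum_kU_-^k\int_kD_{\mu_\uparrow}^2\Big]^{1/2}\Big[\sum_kU_+^k\int_kD_{\mu_\downarrow}^2\Big]^{1/2}.
\label{CS}
\end{align}
Since $D_\mu$ is real, the two brackets are $Z(\mu_\uparrow,\mu_\uparrow;x-\delta)$ and $Z(\mu_\downarrow,\mu_\downarrow;x+\delta)$. Taking the logarithm proves Eq.~(\ref{main1}). The case $\delta=0$ is the familiar one.

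We now put $\mu_{\uparrow,\downarrow}=\mu\pm h/2$ and $\delta=th/2$, with $t$ an arbitrary real number. The two sides of Eq.~(\ref{main1}) agree at $h=0$ and are even in $h$. Comparing the terms of order $h^2$, one finds
\begin{equation}
2\chi_{\rm s}\le P_{\mu\mu}-2tP_{\mu x}+t^2P_{xx}.
\label{tform}
\end{equation}
Here $P_{xx}>0$, because $P$ is increasing and convex in $U$, and $U$ is increasing and convex in $x$. The best choice is $t=P_{\mu x}/P_{xx}$. It corresponds to the direction in the $(\mu,x)$ plane along which $C$ is constant, and gives our main result,
\begin{equation}
\chi_{\rm s}\le\bar\chi\equiv\frac12\left[P_{\mu\mu}-\frac{P_{\mu x}^2}{P_{xx}}\right]
=\frac12\left(\frac{\partial n}{\partial\mu}\right)_{T,C}.
\label{main2}
\end{equation}
This improves on the compressibility bound whenever the contact depends on $\mu$. When $n$ is used as the independent variable, $(\partial C/\partial n)_x=4\pi mP_{\mu x}/P_{\mu\mu}$ and $(\partial C/\partial x)_n=4\pi m(P_{xx}-P_{\mu x}^2/P_{\mu\mu})$. Equation (\ref{main2}) then reads
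\begin{equation}
\frac{1}{2\chi_{\rm s}}\ge\frac{1}{2\bar\chi}=\left(\frac{\partial\mu}{\partial n}\right)_{T,x}
+\frac{1}{4\pi m}\frac{(\partial C/\partial n)^2_{T,x}}{(\partial C/\partial x)_{T,n}}.
\label{main3}
\end{equation}

The proof makes no assumption about the phase of the gas. It also allows any spin-independent trap potential. Since Eq.~(\ref{main1}) contains no constant depending on $b$ or $V$, it carries over to the thermodynamic and zero-range limits, whose existence we take for granted as usual. Equations (\ref{tform})--(\ref{main3}) then hold wherever the limiting pressure is twice differentiable.

In the zero-range limit, dimensional analysis eliminates the derivative with respect to $x$. We introduce $\Theta=xC/(4\pi m)$, which equals $3P-2{\cal E}$ by Tan's pressure relation\cite{Tan}, with ${\cal E}$ the energy density. The contact obeys $(x\partial_x+3n\partial_n+2T\partial_T)C=4C$. For $x\ne0$, Eq.~(\ref{main3}) therefore becomes
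\begin{equation}
\frac{1}{2\chi_{\rm s}}\ge\frac{\partial\mu}{\partial n}
+\frac{(\partial_n\Theta)^2}{4\Theta-3n\,\partial_n\Theta-2T\,\partial_T\Theta},
\label{theta}
\end{equation}
where $n$ and $T$ are the independent variables. Thus, the equation of state of the unpolarized gas at a single scattering length is enough to evaluate the bound.

We briefly note the size of $\bar\chi$ in three cases. In the weak-coupling normal state, the free-energy density is $f=f_0-gn^2/4$ to first order in $g=4\pi|a_{\rm s}|/m$, where $f_0$ refers to the free gas. This gives $\partial\mu/\partial n=1/(2\chi_{\rm s}^0)-g/2$, with $\chi_{\rm s}^0$ the free-gas susceptibility, and $C=4\pi^2n^2a_{\rm s}^2$. The last term in Eq.~(\ref{main3}) equals $g/2$, so that $\bar\chi=\chi_{\rm s}^0$ to this order. The true value is $\chi_{\rm s}^0(1-g\chi_{\rm s}^0)$.

Near unitarity at $T=0$, the energy is parametrized as
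\begin{equation}
{\cal E}=\frac35nT_{\rm F}\left[\xi-\zeta\frac{x}{k_{\rm F}}-\frac{5\nu}{3}\frac{x^2}{k_{\rm F}^2}\right].
\end{equation}
At $x=0$, Eq.~(\ref{main3}) gives $\bar\chi/\chi_{\rm P}=[\xi+12\zeta^2/(25\nu)]^{-1}$. The Monte Carlo values $\xi=0.383$, $\zeta=0.901$, and $\nu=0.49$ of Ref.~\cite{Gandolfi} yield $\bar\chi=0.85\chi_{\rm P}$, whereas the compressibility bound is $2.6\chi_{\rm P}$. The bound is not tight here, since $\chi_{\rm s}$ is expected to vanish in the superfluid ground state.

For a dilute gas of molecules with binding energy $E_{\rm b}=1/(ma_{\rm s}^2)$, one has $C=4\pi nx$ to leading order in $k_{\rm F}a_{\rm s}$. The last term in Eq.~(\ref{main3}) is then $E_{\rm b}/n$. Since $\partial\mu/\partial n\ge0$, we obtain to the same order
\begin{equation}
\chi_{\rm s}\le\frac{n}{2E_{\rm b}}=\frac{(k_{\rm F}a_{\rm s})^2}{3}\chi_{\rm P},
\label{plateau}
\end{equation}
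whether or not the molecules are condensed. In contrast, the compressibility bound is $n/T$ for classical molecules, and diverges for an ideal condensate.

We next turn to $T_{\rm s}$. If $\chi_{\rm s}$ is known at one temperature $T_1$, then $\bar\chi(T_{\rm s})\ge\chi_{\rm s}(T_{\rm s})\ge\chi_{\rm s}(T_1)$. Hence
\begin{equation}
T_{\rm s}\in\{T:\ \bar\chi(T)\ge\chi_{\rm s}(T_1)\}.
\label{window1}
\end{equation}
At a finite polarization $\eta=(n_\uparrow-n_\downarrow)/n$, even this single input is unnecessary. Let $\Delta f(T)$ be the free-energy cost of the polarization at fixed $n$. The quantity $(\eta n)^2/(4\Delta f)$ reduces to $\chi_{\rm s}$ as $\eta\to0$, and we denote the position of its maximum by $T_{\rm s}^{(\eta)}$. The argument in Eq.~(\ref{CS}) is unchanged when the traces are restricted to fixed particle numbers, and it then bounds $\Delta f$ from below. Dropping the negative interaction term in Eq.~(\ref{H}) bounds $\Delta f$ from above. With $n_\pm=(1\pm\eta)n$, we find $\Delta f_-\le\Delta f\le\Delta f_+$, where
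\begin{align}
\Delta f_-&=\sup_\delta\frac12\left[f(n_+,x-\delta)+f(n_-,x+\delta)\right]-f(n,x),\label{lower}\\
\Delta f_+&=\frac12\left[f_0(n_+)+f_0(n_-)\right]-f(n,x),\label{upper}
\end{align}
and $f(n,x)$ is the free-energy density of the unpolarized gas. It follows that
\begin{equation}
T_{\rm s}^{(\eta)}\in\{T:\ \Delta f_-(T)\le\inf_{T'}\Delta f_+(T')\}.
\label{window2}
\end{equation}
Both windows are exact at any coupling. How narrow they are depends on the equation of state.

\section{Spin-gap and pseudogap temperatures in the BEC regime}

We now consider $k_{\rm F}a_{\rm s}\to0^+$, with $\ell\equiv E_{\rm b}/T\gg1$ and $n\lambda^3\ll1$, where $\lambda=\sqrt{2\pi/(mT)}$. The results of this section are asymptotic results of the virial expansion\cite{Liu}. They use the standard assumption that equal-mass fermions form no bound clusters larger than the molecule\cite{Petrov}.

With $z_\sigma=e^{\beta\mu_\sigma}$, the leading terms are\cite{Beth}
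\begin{equation}
{\cal P}=\frac{T}{\lambda^3}\left[z_\uparrow+z_\downarrow+2^{3/2}z_\uparrow z_\downarrow e^{\ell}\right].
\label{virial}
\end{equation}
In the unpolarized gas, both $z=e^{\beta\mu}$ and $z^2e^\ell$ are at most of order $n\lambda^3$. A cluster of $i$ up and $j$ down atoms has a weight of at most $z^{i+j}e^{\ell\min(i,j)}$, apart from powers of $\ell$. All omitted terms, including two-body scattering states, are thus at least of second order in $n\lambda^3$. Near $T_{\rm s}$ and $T^*$, $n\lambda^3$ is of order $(k_{\rm F}a_{\rm s})^3\ell^{3/2}$, which is smaller than any power of $1/\ell$.

The fraction of unpaired atoms is $\alpha=2z/(n\lambda^3)$, and the molecular density is $n_{\rm M}=2^{3/2}z^2e^\ell/\lambda^3=(1-\alpha)n/2$. Eliminating $z$ gives Saha's equation,
\begin{equation}
\frac{\alpha^2}{1-\alpha}=\frac{e^{-\ell}}{\sqrt2\,n\lambda^3}=\ell^{-3/2}e^{L-\ell},
\qquad L\equiv\ln\frac{3\sqrt\pi}{4(k_{\rm F}a_{\rm s})^3},
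\label{saha}
\end{equation}
from which
\begin{equation}
\frac{d\ln\alpha}{d\ln T}=\frac{1-\alpha}{2-\alpha}\left(\ell+\frac32\right).
\label{dalpha}
\end{equation}
Equation (\ref{virial}) gives $\chi_{\rm s}=\alpha n/(2T)$. Its maximum occurs where Eq.~(\ref{dalpha}) equals unity, that is, at $1-\alpha=2/(2\ell_{\rm s}+1)$ with $\ell_{\rm s}=E_{\rm b}/T_{\rm s}$. This is the condition derived in Ref.~\cite{Tajima}. It implies
\begin{equation}
\ell_{\rm s}+\frac52\ln\ell_{\rm s}=L+O(1/L).
\label{ls}
\end{equation}

To evaluate the bound, we differentiate Eq.~(\ref{virial}) using $\ell=x^2/(mT)$:
\begin{equation}
P_{\mu\mu}=\frac{\alpha n+4n_{\rm M}}{T},\qquad
P_{\mu x}=\frac{4xn_{\rm M}}{mT},\qquad
P_{xx}=\frac{2n_{\rm M}}{m}(1+2\ell).
\end{equation}
Equation (\ref{main2}) then gives
\begin{equation}
\bar\chi=\frac{\alpha n}{2T}+\frac{(1-\alpha)n}{T+2E_{\rm b}}.
\label{barBEC}
\end{equation}
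The compressibility bound, $P_{\mu\mu}/2=(2-\alpha)n/(2T)$, decreases monotonically with $T$. In contrast, $\bar\chi$ rises from the value in Eq.~(\ref{plateau}) to a peak that is higher by a factor of about $\ell_{\rm s}$. At $T_{\rm s}$,
\begin{equation}
\frac{\bar\chi}{\chi_{\rm s}}=1+\frac{4}{4\ell_{\rm s}^2-1}.
\label{sharp}
\end{equation}
Thus, Eq.~(\ref{main2}) is asymptotically an equality at the spin-gap temperature.

The position of the peak is also reproduced. At $T_{\rm s}$, Eq.~(\ref{dalpha}) gives $d^2\ln\chi_{\rm s}/d(\ln T)^2\simeq-\ell_{\rm s}$, and Eq.~(\ref{barBEC}) gives $d\ln(\bar\chi/\chi_{\rm s})/d\ln T\simeq-1/\ell_{\rm s}$. To leading order, $\bar\chi$ therefore peaks at $T_{\rm s}(1-\ell_{\rm s}^{-2})$. For the best choice of $T_1$, the window (\ref{window1}) has the relative half-width $\sqrt2\,\ell_{\rm s}^{-3/2}$. The window (\ref{window2}) shrinks as well, as shown in Appendix A.

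We next consider the density of states. Since $\mu<0$, a free atom has no spectral weight at $\omega=0$. The leading contribution comes from removing one atom from a thermally moving molecule, and from the inverse process. It is convenient to use the variable $v=-(\mu+E_{\rm b})/(2T)$. Because $ze^\ell=e^{-2v}$, one has
\begin{equation}
\alpha=\frac{1+\tanh(v-v_0)}{2},\qquad v_0=\frac34\ln2 .
\label{alphav}
\end{equation}
For fixed $v$, the calculation in Appendix B gives
\begin{equation}
\rho(0)=\frac{2^{13/4}}{\pi^{3/2}}\,\frac{n}{E_{\rm b}\sqrt\ell}\;
\frac{|v|K_1(|v|)}{\cosh(v-v_0)}\left[1+O(1/\ell)\right],
\label{rho}
\end{equation}
where $K_j$ is the modified Bessel function.

According to Eqs.~(\ref{dalpha}) and (\ref{alphav}), $dv/d\ln T=(\ell+3/2)/[2(2-\alpha)]\gg1$. The prefactor $\ell^{-1/2}$ and the correction in Eq.~(\ref{rho}) thus shift the maximum in $v$ only by $O(1/\ell)$. The function of $v$ in Eq.~(\ref{rho}) has a single maximum (Appendix B). Using $(vK_1)'=-vK_0$, we locate it by
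\begin{equation}
\frac{K_0(v)}{K_1(v)}=\tanh(v_0-v).
\end{equation}
At $v=0.17$, the power series of $K_0$ and $K_1$ give $0.33615$ for the left side, while the right side is $0.33625$. The root is $v=0.170$, so that
\begin{equation}
\alpha(T^*)=0.332+O(1/L).
\label{alphastar}
\end{equation}
The pseudogap temperature is therefore a Saha temperature with a universal dissociation rate. This differs from the spin-gap temperature, at which $\alpha\to1$.

Substituting Eq.~(\ref{alphastar}) into Eq.~(\ref{saha}), we obtain $\alpha^2/(1-\alpha)=0.165$. With $\ell^*=E_{\rm b}/T^*$, this means
\begin{equation}
\ell^*+\frac32\ln\ell^*=L+1.80+O(1/L).
\label{lstar}
\end{equation}
Subtracting Eq.~(\ref{ls}) gives
\begin{equation}
\frac{T_{\rm s}}{T^*}=1+\frac{\ln\ell_{\rm s}+1.80}{\ell_{\rm s}}+O\!\left(\frac{\ln L}{L^2}\right).
\label{ratio}
\end{equation}
The difference $T_{\rm s}-T^*\simeq E_{\rm b}(\ln L)/L^2$ grows without limit in units of $T_{\rm F}$, which is consistent with the separation found in Ref.~\cite{Tajima}. Nevertheless, the ratio returns to unity.

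We point out that the reason for this agreement differs from that on the BCS side, where $\chi_{\rm s}\simeq\rho(0)$. Here $\rho(0)/\chi_{\rm s}$ is only of order $\ell^{-3/2}$ at $T^*$. The two maxima are close because molecular dissociation takes place in a narrow range of $\ln T$. Since the expansion parameter is $1/L$, Eq.~(\ref{ratio}) should be used only qualitatively when $(k_{\rm F}a_{\rm s})^{-1}$ is of order unity.

\section{Summary}

In summary, we have proved that the spin susceptibility of an attractive Fermi gas obeys $2\chi_{\rm s}\le(\partial n/\partial\mu)_{T,C}$ throughout the BCS-BEC crossover, at all temperatures. The bound requires only the equation of state of the unpolarized gas. It provides a test that any calculated or measured equilibrium susceptibility must pass, and it leads to exact windows for the spin-gap temperature.

Using the virial expansion, we showed that the bound reproduces both the height and the position of the spin-gap peak in the BEC limit. In the same limit, we found that $\rho(0)$ is largest when a fraction $0.332$ of the atoms is unpaired. The pseudogap temperature lies below the spin-gap temperature, and their ratio approaches unity according to Eq.~(\ref{ratio}).

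The bound does not reproduce the activated decay of $\chi_{\rm s}$ at low temperatures, and we have not determined $T_{\rm s}$ at unitarity. Evaluating it near resonance at finite temperature requires the dependence of the contact on the scattering length. This can be obtained from simulations of the unpolarized gas, which have no sign problem.

\appendix
\section{The window (\ref{window2}) in the BEC limit}

We fix $0<\eta<1$ and a small $\epsilon>0$, and set $T_0=E_{\rm b}/L$. Only the unpolarized free energy is needed.

For $T\ge(1+\epsilon)T_0$, Eq.~(\ref{saha}) gives $1-\alpha\to0$ at each of the densities $n$ and $n_\pm$. The virial correction remains small at higher temperatures, so $f=f_0+o(nT)$ in this whole range. Taking $\delta=0$ in Eq.~(\ref{lower}), we find that both $\Delta f_\pm$ equal $nT[I(\eta)+o(1)]$, where
\begin{equation}
I(\eta)=\frac12\left[(1+\eta)\ln(1+\eta)+(1-\eta)\ln(1-\eta)\right].
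\end{equation}
Hence $\inf\Delta f_+\le(1+\epsilon)nT_0[I(\eta)+o(1)]$. This excludes $T\ge(1+2\epsilon)T_0$ from the window.

For $T\le(1-\epsilon)T_0$, we take $\delta=\gamma x$ with $\gamma=\min(\eta,\epsilon/4)$. The binding energies at $x\pm\delta$ are at least $(1-\epsilon/2)E_{\rm b}$, so all three gases in Eq.~(\ref{lower}) are molecular. Their free energy is $f(n,x)=-nx^2/(2m)+f_{\rm B}(n)+o(nE_{\rm b})$, where the ideal Bose gas part $f_{\rm B}$ is convex in $n$ and independent of $x$. It follows that
\begin{equation}
\Delta f_-\ge nE_{\rm b}\left[\gamma\eta-\frac{\gamma^2}{2}+o(1)\right].
\end{equation}
This exceeds $\inf\Delta f_+=O(nE_{\rm b}/L)$ for large $L$, so these temperatures are excluded too. Since $\epsilon$ is arbitrary, the window forces $T_{\rm s}^{(\eta)}/T_0\to1$.

\section{Derivation of Eq.~(\ref{rho})}

The virial expansion of the spectral function was developed in Ref.~\cite{Hu}. We apply it to the occupied part of the density of states,
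\begin{equation}
\frac{\rho(\omega)}{e^{\beta\omega}+1}=\frac{1}{VZ}\sum_{i,j,\bm p}e^{-\beta(E_i-\mu N_i)}
|\langle j|c_{\bm p,\uparrow}|i\rangle|^2\,\delta(\omega+\mu-E_i+E_j),
\end{equation}
where $E_i$ and $N_i$ are the energy and particle number of the eigenstate $|i\rangle$. Each term carries the Boltzmann weight of the initial state, so the counting below Eq.~(\ref{virial}) applies.

Noninteracting initial states contribute only at $\omega+\mu\ge0$. At $\omega=0$, the leading term therefore comes from one molecule, and has weight $z^2e^\ell$. Scattering states of a pair lack the factor $e^\ell$, and larger clusters are smaller by a factor of order $n\lambda^3$, up to powers of $\ell$. If the molecule has momentum $\bm Q$ and leaves behind an atom with momentum $\bm q$, we obtain
\begin{equation}
\rho(0)=2z^2e^\ell\int\frac{d^3Q\,d^3q}{(2\pi)^6}\,e^{-\beta Q^2/4m}\,
|\varphi(\bm Q/2-\bm q)|^2\,\delta\!\left(\varepsilon_{\bm q}-\frac{Q^2}{4m}-2vT\right).
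\label{B2}
\end{equation}
Here $|\varphi(\bm k)|^2=8\pi a_{\rm s}^3/(1+k^2a_{\rm s}^2)^2$ is the momentum distribution of the bound state.

At fixed $v$, both momenta are thermal, so $|\varphi|^2=8\pi a_{\rm s}^3[1+O(1/\ell)]$. The free density of states at energy $E$ is $2\sqrt E/(\sqrt\pi\lambda^3T^{3/2})$ for atoms, and $2^{3/2}$ times this for molecules. Setting $u=\beta Q^2/4m$, we find
\begin{equation}
\rho(0)\simeq\frac{64\,n_{\rm M}a_{\rm s}^3}{\lambda^3T}\int_{\max(0,-2v)}^\infty du\,e^{-u}\sqrt{u(u+2v)}
=\frac{64\,n_{\rm M}a_{\rm s}^3}{\lambda^3T}\,e^{v}|v|K_1(|v|).
\label{B3}
\end{equation}
The last step uses the substitution $u=-v+|v|\cosh\theta$. Equation (\ref{rho}) follows from $a_{\rm s}^3/\lambda^3=(2\pi\ell)^{-3/2}$ and $n_{\rm M}e^v=2^{3/4}n/[4\cosh(v-v_0)]$.

Because $|\varphi|^2\le8\pi a_{\rm s}^3$, Eq.~(\ref{B3}) bounds Eq.~(\ref{B2}) from above for all $v$. At fixed $n$ this bound decays exponentially with $|v|$, so the maximum lies at $v=O(1)$. To see that it is unique, we write
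\begin{equation}
|v|K_1(|v|)=\int_0^\infty dy\,e^{-\sqrt{v^2+y^2}} .
\end{equation}
The integrand is jointly log-concave in $(v,y)$. By Pr\'ekopa's theorem\cite{Prekopa}, which states that marginals of log-concave functions are log-concave, the integral is log-concave in $v$. Since $1/\cosh(v-v_0)$ is strictly log-concave, the product in Eq.~(\ref{rho}) has exactly one maximum.

\end{document}
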